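\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vm}{\mathbf m}
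\newcommand{\bd}{\mathbb D}
\newcommand{\ba}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\bM}{\mathbb M}
\newcommand{\E}{\mathscr E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\II}{\int_0^t\!\!\int_\Omega}

\title{\bf A short proof of the anelastic limit for the degenerate
compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri, Fanelli, Li and Zatorska justified the low Mach and low Froude
number limit for $\ka$-entropy solutions of the degenerate compressible
Navier--Stokes system, with isentropic pressure and no regularizing terms.
They treated well-prepared data on the torus, and ill-prepared data with
vanishing viscosity in the whole space. We give a short, self-contained proof
of both theorems. A single relative entropy inequality, taken with respect to
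the static density and an anelastic velocity field, serves for both. For
ill-prepared data we add no acoustic corrector to the entropy. Instead, a linear
duality argument shows that the excess initial entropy leaves every bounded
set. The decay of acoustic waves needed for this is derived from three
classical facts, without frequency-localized dispersive estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

We study a strongly stratified barotropic fluid whose viscosity is proportional
to its density. When the Mach and Froude numbers both equal $\ep>0$, the density
$\vr\ge0$ and the velocity $\vu$ obey the \emph{primitive system}
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr\vu)=0,\\
&\p_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\ep^{-2}\big(\nabla p(\vr)-\vr\nabla G\big)
=2\mu\Div(\vr\,\bd\vu).
\end{aligned}\right.
\end{equation}
Here $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>1$, the constant $\mu>0$ may
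depend on $\ep$, and $G\in C_c^\infty(\Omega)$ is a given potential. We write
$\bd\vu$ and $\ba\vu$ for the symmetric and antisymmetric parts of $\nabla\vu$.
The domain is $\Omega=\T^3$ or $\Omega=\R^3$. In the second case
$(\vr,\vu)\to(\overline\vr,\mathbf 0)$ at infinity, with $\overline\vr>0$.

\subsection{The generalized anelastic system}

Throughout, $b$ is a smooth positive static density:
\begin{equation}\label{static}
\nabla p(b)=b\nabla G,\qquad\text{and $b=\overline\vr$ outside a compact set
if $\Omega=\R^3$.}
\end{equation}
As $\ep\to0$, one expects that $\vr\to b$ and $\vu\to\vU$, where
\begin{equation}\label{AN}
\Div(b\vU)=0,\qquad
\p_t\vU+\vU\cdot\nabla\vU+\nabla\Pi=2\nu\, b^{-1}\Div(b\,\bd\vU),
\qquad \nu=\lim_{\ep\to0}\mu .
\end{equation}
For $\nu>0$ this is the generalized anelastic system, and for $\nu=0$ it is the
anelastic Euler system.

\subsection{Derivation of the anelastic approximation: previous results}

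For constant viscosity, the anelastic limit of weak solutions was established
by Masmoudi \cite{Mas07} and by Feireisl et al.\ \cite{FMNS08}. Its inviscid
version for ill-prepared data is due to Feireisl, Jin and Novotn\'y
\cite{FJN14}; see also Donatelli and Feireisl \cite{DF17}. Strong solutions in
bounded domains were recently considered by Ou and Wang \cite{OW26}.

System \eqref{NS} gives no control of $\vu$ near vacuum. The results closest to
ours fall into three groups.
\begin{enumerate}[(1)]
\item \textbf{Regularized systems.} The limit was justified with drag terms by
Bresch, Gisclon and Lin \cite{BGL05}, and with a cold pressure by Fanelli and
Zatorska \cite{FZ23}.
\item \textbf{The system without regularization.} Chaudhuri, Fanelli, Li and
Zatorska \cite{CFLZ} proved the two theorems considered here. They work with
the $\ka$-entropy solutions of Bresch, Desjardins and Zatorska \cite{BDZ15} and
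the relative $\ka$-entropy of Bresch, Noble and Vila \cite{BNV16}. For
ill-prepared data they insert a regularized acoustic wave into the relative
entropy. This produces fifteen remainder terms, which are bounded with the help
of a frequency-localized dispersive estimate taken from \cite{FJN14,DF17}.
\item \textbf{Inviscid limits from the ordinary energy.} Bisconti, Caggio and
Dell'Oro \cite{BCD24} treated the vanishing viscosity limit with the usual
relative energy. Tang, Wiedemann and Zhu \cite{TWZ26} combined this approach
with an acoustic corrector to obtain an inviscid incompressible limit. Their
result concerns a system with drag and a constant limit density. It rests on
the ordinary energy inequality, which is not part of the definition of a
$\ka$-entropy solution.
\end{enumerate}

\subsection{Main contributions of this work}

We reprove both convergence theorems of \cite{CFLZ}, for the same solutions and
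with the same conclusions. No lemma of that paper is used. There are three
simplifications.

First, the velocities $\vu$ and $\vu+2\mu\nabla\log\vr$ solve momentum
equations of the same form, and the $\ka$-entropy is an average of their
energies. This structure goes back to \cite{BD03,BDZ15}. We carry out the usual
relative energy computation once, for either velocity, and average. Since the
reference density is always $b$, the outcome is a short inequality
(Proposition \ref{P:REI}). It yields the uniform bounds and both limits.

Second, acoustic waves never enter the relative entropy. For ill-prepared data
the relative entropy then starts from a positive value, namely the acoustic
energy of the data. By testing the equations with a linear acoustic wave, we
show that at least this much entropy lies outside any fixed ball
(Lemma \ref{L:escape}). What remains inside the ball vanishes by Gr\"onwall's
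lemma. No interaction between the wave and the limit flow has to be estimated.

Third, we only need smooth acoustic waves to decay in time average. This
follows from the absence of eigenvalues, the RAGE theorem and the Strichartz
estimate for the free wave equation (Lemma \ref{L:decay}). The RAGE theorem is
a familiar source of \emph{local} decay in low Mach number limits, see
\cite{FGN12,FKNZ16}. Passing from local to global decay through the free
equation is also a known scheme, see \cite{SS00}. We apply it on long time
intervals of fixed length, where averaged local decay is enough.

\subsection*{Structure of the paper}

Section \ref{s:results} contains the definitions and the two theorems. The
relative entropy inequality is proved in Section \ref{s:REI}, and the uniform
bounds in Section \ref{s:bounds}. Sections \ref{s:well} and \ref{s:ill} treat
well-prepared and ill-prepared data. Section \ref{s:end} collects some remarks.

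\section{Formulation of the main results}\label{s:results}

Our conventions are $(\nabla\vu)_{ik}=\p_ku_i$, $(\vu\otimes\vv)_{ik}=u_iv_k$
and $(\Div M)_i=\sum_k\p_kM_{ik}$. We abbreviate $L^r(0,T;X)$ to $L^r_TX$, and
omit $\mathrm dx$ and $\mathrm ds$ in integrals. The space $\cG$ is the closure
in $L^2(\Omega;\R^3)$ of $\{\nabla\psi:\psi\in C_c^\infty(\Omega)\}$. We set
\[
P(\vr)=\frac{a}{\gamma-1}\vr^\gamma,\qquad
P(\vr|r)=P(\vr)-P(r)-P'(r)(\vr-r),
\]
so that $p=(\gamma-1)P$, $p'(\vr)=\vr P''(\vr)$ and $\nabla G=\nabla P'(b)$.
Finally, $\widetilde P=P$ on $\T^3$ and
$\widetilde P=P(\,\cdot\,|\overline\vr)$ on $\R^3$.

\subsection{Weak solutions to the primitive system}

Fix $\ka\in(0,1)$ and put $\beta=\sqrt{\ka/(1-\ka)}$. The two-velocity
formulation of \eqref{NS} is written in terms of
\begin{equation}\label{vw}
\vv=\vu+2\ka\mu\nabla\log\vr,\qquad
\vw=2\sqrt{\ka(1-\ka)}\,\mu\nabla\log\vr .
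\end{equation}
Velocities only occur multiplied by $\sqrt\vr$, and $\sqrt\vr\,\nabla\log\vr$
means $2\nabla\sqrt\vr$.

\begin{Definition}\label{D:sol}
A triple $(\vr,\vv,\vw)$ of the form \eqref{vw} is a \emph{$\ka$-entropy
solution} on $(0,T)$ with data $(\vr_0,\vu_0)$ if the following hold.
\begin{itemize}
\item We have $\vr\ge0$, $\widetilde P(\vr)\in L^\infty_TL^1$,
$\sqrt\vr\,\vu,\ \nabla\sqrt\vr\in L^\infty_TL^2$ and
$\nabla\vr^{\gamma/2}\in L^2_TL^2$.
\item There is a matrix field $\bM\in L^2_TL^2$, which stands for
$\sqrt\vr\,\nabla\vu$, such that
\begin{equation}\label{M}
\sqrt\vr\,\bM=\nabla(\vr\vu)-2\sqrt\vr\,\vu\otimes\nabla\sqrt\vr
\quad\text{in }\mathcal D'.
\end{equation}
Its symmetric part is denoted by $\bS^0$ and its antisymmetric part by $\bS^1$.
\item With $\vf=\nabla p(\vr)-\vr\nabla G$, the equations
\begin{equation}\label{two}
\left\{\begin{aligned}
&\p_t\vr+\Div(\vr\vu)=0,\\
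&\p_t(\vr\vv)+\Div(\vr\vv\otimes\vu)+\ep^{-2}\vf
 =2\mu\Div\big(\sqrt\vr\,((1-\ka)\bS^0+\ka\bS^1)\big),\\
&\p_t(\vr\vw)+\Div(\vr\vw\otimes\vu)
 =2\mu\sqrt{\ka(1-\ka)}\Div\big(\sqrt\vr\,(\bS^1-\bS^0)\big)
\end{aligned}\right.
\end{equation}
hold weakly, with the initial values obtained from $(\vr_0,\vu_0)$ through
\eqref{vw}.
\item For a.e.\ $t\in(0,T)$,
\begin{multline}\label{kappa}
\Big[\int_\Omega\frac\vr2\big(|\vv|^2+|\vw|^2\big)
+\frac{\widetilde P(\vr)}{\ep^2}\Big]_0^t
+2\mu\II\big((1-\ka)|\bS^0|^2+\ka|\bS^1|^2\big)\\
+\frac{2\ka\mu}{\ep^2}\II\frac{p'(\vr)}{\vr}|\nabla\vr|^2
\le\frac1{\ep^2}\II\vr\nabla G\cdot\vv .
\end{multline}
\end{itemize}
\end{Definition}

\begin{Remark}
This is the notion of solution of \cite[Section 2.1]{CFLZ}, where $\bM$ is
written $\overline{\sqrt\vr\,\nabla\vu}$. We have used $\vu=\vv-\beta\vw$ to
express the viscous terms through $\bM$. On $\R^3$, the bounds on
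$\sqrt\vr\,\vu$ and on the gradients are required in \cite{CFLZ} only locally in
space. For the data considered below they are global by \eqref{kappa}, because
$G$ has compact support. For the existence theory, see \cite{VY16,BVY22} and the
discussion in \cite{CFLZ}. As in that paper, the theorems concern any given
family of solutions.
\end{Remark}

\subsection{Strong solutions to the target system}

A \emph{strong solution} of \eqref{AN} on $[0,T]$ is a solution with
$\vU\in L^\infty_TH^3$ and $\nabla\Pi\in L^\infty_T(\cG\cap H^1)$, such that
also $\vU\in L^2_TH^4$ if $\nu>0$. The local solution used in
\cite[Section 2.2]{CFLZ}, with datum in $H^m$, $m\ge3$, is of this kind for every
$T$ smaller than its lifespan. Apply $\Div(b\,\cdot)$ to the momentum equation in
\eqref{AN}. Elliptic regularity for $\Div(b\nabla\,\cdot)$ then gives
\begin{equation}\label{regU}
\nabla\Pi,\ \p_t\vU\in L^2_TH^2 .
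\end{equation}
To a field $\vU$ we associate
\[
\vV=\vU+2\ka\mu\nabla\log b,\qquad \vW=2\sqrt{\ka(1-\ka)}\,\mu\nabla\log b,
\]
and the relative $\ka$-entropy
\begin{equation}\label{defE}
\E(t)=\int_\Omega e(t),\qquad
e=\frac\vr2\big(|\vv-\vV|^2+|\vw-\vW|^2\big)+\frac{P(\vr|b)}{\ep^2}.
\end{equation}
The value $\E(0)$ is computed from the initial data.

\subsection{Statement of the main results}

In both theorems, $(\vr_\ep,\vv_\ep,\vw_\ep)$ is a $\ka$-entropy solution on
$(0,T)$ with data
\[
\vr_{0,\ep}=b+\ep\phi_{0,\ep},\qquad \vu_{0,\ep},
\]
and $\E_\ep$ is its relative entropy \eqref{defE}.

\begin{Theorem}[Well-prepared data]\label{T1}
Let $\Omega=\T^3$ and let $\mu>0$ be fixed. Let $\vU$ be a strong solution of
\eqref{AN} on $[0,T]$ with $\nu=\mu$ and datum $\vU_0$. Assume that
\[
\phi_{0,\ep}\to0\ \text{in }L^\infty,\qquad
\nabla\phi_{0,\ep}\ \text{is bounded in }L^\infty,\qquad
\vu_{0,\ep}\to\vU_0\ \text{in }L^2 .
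\]
Then $\|\E_\ep\|_{L^\infty(0,T)}\to0$. Moreover, $\vr_\ep\to b$ in
$L^\infty_TL^{\min\{2,\gamma\}}$, and
\[
\sqrt{\vr_\ep}\,(\vu_\ep,\vv_\ep,\vw_\ep)\to\sqrt b\,(\vU,\vV,\vW)
\quad\text{strongly in }L^\infty_TL^2 .
\]
\end{Theorem}

Every $\vu_0\in L^2(\R^3;\R^3)$ splits uniquely as
\begin{equation}\label{helm}
\vu_0=\vU_0+\vg_0,\qquad \Div(b\vU_0)=0,\qquad \vg_0\in\cG .
\end{equation}
This decomposition is orthogonal in $L^2(b\,\mathrm dx)$. In the notation of
\cite{CFLZ}, $\vU_0=b^{-1}\mathbb P_b[b\vu_0]$.

\begin{Theorem}[Ill-prepared data]\label{T2}
Let $\Omega=\R^3$ and $\mu=\mu_\ep\to0$. Assume that
\[
\phi_{0,\ep}\ \text{is bounded in }L^\infty,\qquad
\nabla\log\frac{\vr_{0,\ep}}b\ \text{is bounded in }L^2,\qquad
(\phi_{0,\ep},\vu_{0,\ep})\to(\phi_0,\vu_0)\ \text{in }L^2 .
\]
Let $\vU$ be a strong solution of \eqref{AN} on $[0,T]$ with $\nu=0$ and with
the datum $\vU_0$ from \eqref{helm}. Then $\vr_\ep-b\to0$ in
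$L^\infty_T(L^2+L^\gamma)$, and
\[
\sqrt{\vr_\ep}\,(\vu_\ep,\vv_\ep,\vw_\ep)\to\sqrt b\,(\vU,\vU,\mathbf 0)
\quad\text{strongly in }L^2_TL^2_{\rm loc}
\text{ and weakly-$*$ in }L^\infty_TL^2 .
\]
\end{Theorem}

\begin{Remark}
These statements contain the two theorems of \cite[Section 2.3]{CFLZ}. The
second theorem there also assumes $b\ge\overline\vr$ and $L^\infty$ bounds on
$\vu_{0,\ep}$ and $\nabla\log(\vr_{0,\ep}/b)$, which we do not need. In
Theorem \ref{T1}, one may take the supremum over all $t\in[0,T]$ if the weakly
continuous representatives of $(\vr,\vr\vv,\vr\vw)$ are used. Indeed, $\E$ is
convex and weakly lower semicontinuous in these variables.
\end{Remark}

From now on we drop the index $\ep$ from the solutions and take $\ep$ small.
Constants $C$ do not depend on $\ep$. The symbol $o(1)$ denotes a quantity that
tends to $0$ with $\ep$, uniformly for a.e.\ $t\in(0,T)$.

\section{Relative \texorpdfstring{$\ka$}{kappa}-entropy inequality}\label{s:REI}

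\subsection{Two momentum equations of the same form}

The index $j$ always ranges over $\{0,1\}$. Put $\ka_0=1-\ka$, $\ka_1=\ka$ and
\[
\vu^j=\vu+2j\mu\nabla\log\vr,\qquad \vU^j=\vU+2j\mu\nabla\log b,\qquad
\theta=\frac\vr b,\qquad \sigma=\frac{\vr-b}\ep,\qquad h=\frac{P(\vr|b)}{\ep^2}.
\]
Since $\vu^0=\vv-\beta\vw$ and $\vu^1=\vv+\beta^{-1}\vw$, system \eqref{two}
gives
\begin{equation}\label{mom}
\p_t(\vr\vu^j)+\Div(\vr\vu^j\otimes\vu)+\ep^{-2}\vf=2\mu\Div(\sqrt\vr\,\bS^j).
\end{equation}
The identity
$|\ka_0x+\ka_1y|^2+\ka_0\ka_1|x-y|^2=\ka_0|x|^2+\ka_1|y|^2$ gives
\begin{equation}\label{e}
|\vv|^2+|\vw|^2=\sum_j\ka_j|\vu^j|^2,\qquad
e=\sum_j\frac{\ka_j}2\,\vr|\vu^j-\vU^j|^2+h .
\end{equation}

We use two expressions for the force $\vf$. They follow from \eqref{static} by
writing $p(\vr)=p(b)+bP''(b)(\vr-b)+(\gamma-1)P(\vr|b)$ and
$p(\vr)=p(b)\theta^\gamma$, respectively:
\begin{align}
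\ep^{-2}\vf&=\ep^{-1}b\nabla\big(P''(b)\sigma\big)+(\gamma-1)\nabla h,\label{f1}\\
\vf&=p(b)\nabla\theta^\gamma+(\theta^\gamma-\theta)\nabla p(b).\label{f2}
\end{align}
The first is standard, see \cite{Mas07,FZ23}. We also note that
$P(\vr|b)=P(b)F(\theta)$ with $F(\theta)=\theta^\gamma-1-\gamma(\theta-1)$.
Consequently
\begin{equation}\label{coer}
(\vr-b)^2\,\mathbf 1_{\{\vr\le2b\}}+\vr^\gamma\,\mathbf 1_{\{\vr>2b\}}
+(\sqrt\vr-\sqrt b)^2\le CP(\vr|b).
\end{equation}

The difference $P(\vr|b)-\widetilde P(\vr)$ is affine in $\vr$, with
coefficients in $C_c^\infty(\Omega)$, so $h\in L^\infty_TL^1$ for each $\ep$. By
\eqref{coer}, the quantities $\sigma$, $h$, $\vr\vu^j$, $\vr\vu^j\otimes\vu$ and
$\sqrt\vr\,\bS^j$ therefore lie in $L^2_T(L^1+L^2)\subset L^2_TH^{-2}$. Hence,
by \eqref{f1} and density, the continuity equation and \eqref{mom} may be tested
with any $\varphi$ such that
\begin{equation}\label{adm}
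\varphi\in L^\infty_TH^3,\qquad \p_t\varphi\in L^2_TH^2 .
\end{equation}
This class is closed under products. It contains the strong solutions, by
\eqref{regU}.

\subsection{The inequality for anelastic test fields}

\begin{Proposition}\label{P:REI}
Let $\vU$ satisfy \eqref{adm} and $\Div(b\vU)=0$, and put $\Sigma^0=\bd\vU$,
$\Sigma^1=\ba\vU$. Then, for a.e.\ $t\in(0,T)$,
\begin{multline}\label{REI}
\E(t)+2\mu\sum_j\ka_j\II\bS^j:\big(\bS^j-\sqrt\vr\,\Sigma^j\big)\\
\le\E(0)+C\II\big(|\nabla\vU|+\mu\big)e
-\sum_j\ka_j\II\vr(\vu^j-\vU^j)\cdot(\p_t+\vU\cdot\nabla)\vU^j,
\end{multline}
where $C$ depends only on $a,\gamma,\ka$ and $b$.
\end{Proposition}

\begin{proof}
Let $\widetilde G=P'(b)$ on $\T^3$ and $\widetilde G=P'(b)-P'(\overline\vr)$ on
$\R^3$. Then $\widetilde G\in C_c^\infty(\Omega)$,
$\nabla\widetilde G=\nabla G$, and
$\widetilde P(\vr)-P(\vr|b)-\widetilde G\vr$ does not depend on time. Test the
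continuity equation with $\widetilde G$ and use
$\vr\vv=\vr\vu+2\ka\mu\nabla\vr$. Inequality \eqref{kappa} becomes
\begin{equation}\label{s1}
\Big[\int_\Omega\sum_j\frac{\ka_j}2\vr|\vu^j|^2+h\Big]_0^t
+2\mu\sum_j\ka_j\II|\bS^j|^2
\le-\frac{2\ka\mu}{\ep^2}\II\vf\cdot\nabla\log\vr .
\end{equation}
The last integrand is understood to be $0$ on $\{\vr=0\}$. For a.e.\ time, the
functions $\theta$ and $\theta^\gamma$ are squares of $H^1_{\rm loc}$ functions.
Thus they belong to $W^{1,1}_{\rm loc}$, and their gradients, as well as $\vf$,
vanish a.e.\ on $\{\vr=0\}$.

Next, test the continuity equation with $\frac12|\vU^j|^2$ and \eqref{mom} with
$\vU^j$. As $\bS^j:\nabla\vU^j=\bS^j:\Sigma^j$, we get
\begin{multline}\label{s2}
\Big[\int_\Omega\frac\vr2|\vU^j|^2-\vr\vu^j\cdot\vU^j\Big]_0^t
=-\II\vr(\vu^j-\vU^j)\cdot(\p_t+\vu\cdot\nabla)\vU^j\\
+2\mu\II\sqrt\vr\,\bS^j:\Sigma^j+\frac1{\ep^2}\II\vf\cdot\vU^j .
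\end{multline}
Multiply \eqref{s2} by $\ka_j$, sum over $j$ and add \eqref{s1}. By \eqref{e},
the terms in brackets add up to $\E(t)-\E(0)$. Replacing $\vu\cdot\nabla$ with
$\vU\cdot\nabla$ in \eqref{s2} changes the integrand by at most
$C(|\nabla\vU|+\mu)e$. The terms containing $\vf$ add up to
\[
\frac1{\ep^2}\II\vf\cdot\vU-\frac{2\ka\mu}{\ep^2}\II\vf\cdot\nabla\log\theta .
\]
By \eqref{f1} and $\Div(b\vU)=0$, the first term equals
$-(\gamma-1)\II h\Div\vU$. For the second, \eqref{f2} gives
\[
\vf\cdot\nabla\log\theta
=\gamma p(b)\theta^{\gamma-2}|\nabla\theta|^2
+(\theta^{\gamma-1}-1)\nabla\theta\cdot\nabla p(b)
\ge\frac1\gamma\nabla F(\theta)\cdot\nabla p(b).
\]
Since $\nabla p(b)\in C_c^\infty(\Omega)$, it follows that
\[
-\frac1{\ep^2}\int_\Omega\vf\cdot\nabla\log\theta
\le\frac1{\gamma\ep^2}\int_\Omega F(\theta)\,\Delta p(b)\le C\int_\Omega h .
\]
As $0\le h\le e$, this proves \eqref{REI}.
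\end{proof}

The last step is a form, adapted to the static density, of the pressure identity
of \cite{BNV16}.

\section{Uniform bounds}\label{s:bounds}

Assume the hypotheses of either theorem, and take $\vU=\mathbf 0$ in
\eqref{REI}. Then $\Sigma^j=0$, the last term vanishes, and $\mu$ and $\E(0)$
are bounded. Gr\"onwall's lemma shows that
$\sqrt\vr\,(\vu^j-2j\mu\nabla\log b)$ is bounded in $L^\infty_TL^2$, and that
\begin{equation}\label{b1}
\|h\|_{L^\infty_TL^1}+\sqrt\mu\,\|\bS^j\|_{L^2_TL^2}\le C .
\end{equation}
By \eqref{coer}, this already gives the convergence of the density asserted in
both theorems. With $\vr-b=(\sqrt\vr-\sqrt b)^2+2\sqrt b\,(\sqrt\vr-\sqrt b)$, it
also gives
\begin{equation}\label{b2}
\|\sqrt\vr-\sqrt b\|_{L^\infty_TL^2}+\|\vr-b\|_{L^\infty_T(L^1+L^2)}\le C\ep .
\end{equation}
In particular, $\|\sqrt\vr\,\varphi\|_{L^2}\le C\|\varphi\|_{H^2}$ for all
$\varphi\in H^2$.

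From now on $\vU$ is the strong solution in the theorem under consideration. We
set
\[
\vm=\sum_j\ka_j\,\vr(\vu^j-\vU^j)=\vr(\vv-\vV).
\]
The bounds above imply
\begin{equation}\label{b3}
\|\sqrt\vr\,\vu^j\|_{L^\infty_TL^2}+\|\E\|_{L^\infty(0,T)}
+\|(\sigma,\vm)\|_{L^\infty_T(L^1+L^2)}\le C .
\end{equation}

\begin{Lemma}\label{L:grad}
For all $\vg\in\cG\cap H^3$ and a.e.\ $t$,
\begin{equation}\label{grad}
\Big|\int_\Omega(\vm-\vr\vu)\cdot\vg\Big|\le C\ep\|\vg\|_{H^3}.
\end{equation}
Moreover, $\II\vm\cdot\nabla\Pi=o(1)$.
\end{Lemma}

\begin{proof}
We have $\vm-\vr\vu=-b\vU-(\vr-b)\vU+2\ka\mu b\nabla\theta$. Since $b\vU$ is
orthogonal to $\cG$, the integral in \eqref{grad} equals
\[
-\int_\Omega(\vr-b)\big(\vU\cdot\vg+2\ka\mu\,b^{-1}\Div(b\vg)\big),
\]
and \eqref{grad} follows from \eqref{b2}.

For $\psi\in C_c^\infty((0,T)\times\Omega)$, the continuity equation gives
\[
\II\vr\vu\cdot\nabla\psi=\int_\Omega(\vr-b)\psi(t)-\II(\vr-b)\p_t\psi=O(\ep).
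\]
By \eqref{grad}, also $\II\vm\cdot\nabla\psi=O(\ep)$. Such fields $\nabla\psi$
are dense in $L^1_T(\cG\cap H^2)$. Indeed, after its low frequencies are removed,
an element of $\cG\cap H^2$ is the gradient of an $H^3$ function. Since $\vm$ is
bounded in $L^\infty_TH^{-2}$ by \eqref{b3}, the second claim follows from
\eqref{regU}.
\end{proof}

\section{Singular limit for well-prepared initial data}\label{s:well}

We prove Theorem \ref{T1}. The constraint $\Div(b\vU)=0$ gives
\[
\sum_k\p_k(b\,\p_iU_k)=-\sum_k\p_k(U_k\p_ib)=-b\,\vU\cdot\nabla\p_i\log b .
\]
That is, $\Div(b\Sigma^1)=\Div(b\Sigma^0)+b\,(\vU\cdot\nabla)\nabla\log b$.
Hence \eqref{AN} implies, for both values of $j$,
\[
(\p_t+\vU\cdot\nabla)\vU^j=-\nabla\Pi+2\mu\,b^{-1}\Div(b\Sigma^j).
\]
By Lemma \ref{L:grad}, the last term of \eqref{REI}, including its sign, is
therefore
\begin{equation}\label{w1}
o(1)-2\mu\sum_j\ka_j\II\theta(\vu^j-\vU^j)\cdot\Div(b\Sigma^j).
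\end{equation}
Here $\vu^j-\vU^j$ may be replaced by $\vu-\vU$. Indeed,
$\theta(\vu^1-\vU^1)=\theta(\vu-\vU)+2\mu\nabla\theta$, and
$\Div\Div(b\Sigma^1)=0$ because $\Sigma^1$ is antisymmetric.

Subtracting $\vr\nabla\vU=\nabla(\vr\vU)-\vU\otimes\nabla\vr$ from \eqref{M}, we
find
\[
\sqrt\vr\,\big(\bM-\sqrt\vr\,\nabla\vU\big)
=b\nabla\big(\theta(\vu-\vU)\big)-\vr(\vu-\vU)\otimes\nabla\log\theta .
\]
Testing this identity with $\Sigma^j\in L^2_TH^3$ yields
\begin{equation}\label{w2}
-\II\theta(\vu-\vU)\cdot\Div(b\Sigma^j)
=\II\sqrt\vr\,\Sigma^j:\big(\bS^j-\sqrt\vr\,\Sigma^j\big)
+\II\vr(\vu-\vU)\otimes\nabla\log\theta:\Sigma^j .
\end{equation}
Since $2\mu\nabla\log\theta=(\vu^1-\vU^1)-(\vu^0-\vU^0)$, the last integrand is
bounded by $Ce$. The first integral on the right of \eqref{w2} completes a square
with the viscous term of \eqref{REI}. Thus \eqref{REI}, \eqref{w1} and
\eqref{w2} give
\begin{equation}\label{w3}
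\E(t)+2\mu\sum_j\ka_j\II\big|\bS^j-\sqrt\vr\,\Sigma^j\big|^2
\le\E(0)+o(1)+C\int_0^t\E .
\end{equation}

At $t=0$ we have $h\le C\phi_{0,\ep}^2$,
$\|\nabla\log\theta\|_{L^\infty}\le C\ep$ and $\vu_{0,\ep}\to\vU_0$ in $L^2$.
Hence $\E(0)\to0$, and Gr\"onwall's lemma gives
$\|\E\|_{L^\infty(0,T)}\to0$. Finally, by \eqref{b2},
\[
\|\sqrt\vr\,\vu^j-\sqrt b\,\vU^j\|_{L^2}\le C\sqrt{\E}+C\ep .
\]
The fields $\vu,\vv,\vw$ are linear combinations of $\vu^0,\vu^1$, and
$\vU,\vV,\vW$ are the same combinations of $\vU^0,\vU^1$. This proves
Theorem \ref{T1}.\qed

\section{Singular limit for ill-prepared initial data}\label{s:ill}

In this section $\Omega=\R^3$ and the hypotheses of Theorem \ref{T2} are in
force.

\subsection{Acoustic waves}

Let $\cH=L^2(\R^3)\times\cG$, and define
\[
\|(q,\vg)\|_\cH^2=\int_{\R^3}\Big(\frac{q^2}{P''(b)}+b|\vg|^2\Big),\qquad
L(q,\vg)=-\big(P''(b)\Div(b\vg),\ \nabla q\big).
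\]
For $\vg\in\cG$ we have $\|\nabla\vg\|_{H^k}=\|\Div\vg\|_{H^k}$. With the above
weights, the adjoint of $\nabla:H^1\subset L^2\to\cG$ is therefore
$-P''(b)\Div(b\,\cdot)$, with domain $\cG\cap H^1$. So $L$ is skew-adjoint on
$\cH\cap H^1$. The same identity gives
$\|X\|_{H^{k+1}}\le C_k(\|LX\|_{H^k}+\|X\|_{H^k})$. Hence
$D(L^k)=\cH\cap H^k$, with equivalent norms. In particular, $e^{\tau L}$ is
unitary on $\cH$ and bounded on $\cH\cap H^k$, uniformly in $\tau$.

We use three classical results. Spaces are complexified where necessary.
\begin{enumerate}[(a)]
\item \emph{Absence of positive eigenvalues} (Kato \cite{Ka59}; see
\cite[Section XIII.13]{RS4}). If $Q\in C_c^\infty(\R^3)$ is real, $k>0$ and
$\psi\in H^2(\R^3)$ solves $-\Delta\psi+Q\psi=k^2\psi$, then $\psi=0$.
\item \emph{The RAGE theorem} \cite[Theorem 5.8]{CFKS}. Let $L$ be skew-adjoint
on $\cH$ and have no eigenvalues. Let $K$ be a compact operator from $\cH$ to a
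Hilbert space. Then $\frac1S\int_0^S\|Ke^{\tau L}Y\|\,\mathrm d\tau\to0$ as
$S\to\infty$, for every $Y\in\cH$.
\item \emph{Strichartz's inequality} \cite{St77}. If $c>0$ is constant and
$\p_\tau^2\psi=c^2\Delta\psi$ on $\R^{1+3}$, then
\[
\|\psi\|_{L^4(\R^{1+3})}
\le C\big(\|\psi(0)\|_{\dot H^{1/2}}+\|\p_\tau\psi(0)\|_{\dot H^{-1/2}}\big).
\]
\end{enumerate}

\begin{Lemma}\label{L:decay}
Let $Y\in\cH\cap H^5$ and $X(\tau)=e^{\tau L}Y$. Then
\[
\lim_{S\to\infty}\frac1S\int_0^S\|X(\tau)\|_{W^{1,\infty}(\R^3)}\,\mathrm d\tau=0 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: $L$ has no eigenvalues.} Let $L(q,\vg)=i\lambda(q,\vg)$ with
$\lambda\in\R$. If $\lambda=0$, then $\nabla q=\mathbf 0$, so $q=0$. Also
$\Div(b\vg)=0$ with $\vg\in\cG$, so $\vg=\mathbf 0$. If $\lambda\ne0$, then
$-P''(b)\Div(b\nabla q)=\lambda^2q$. The function $\psi=\sqrt b\,q$ thus solves
the equation in (a), with
\[
k^2=\frac{\lambda^2}{p'(\overline\vr)},\qquad
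Q=\frac{\Delta\sqrt b}{\sqrt b}+k^2-\frac{\lambda^2}{p'(b)}\in C_c^\infty(\R^3).
\]
So $q=0$, and $i\lambda\vg=-\nabla q$ gives $\vg=\mathbf 0$.

\emph{Step 2: local decay.} Let $L_0$ be the operator $L$ with $b$ replaced by
$\overline\vr$. Then $\p_\tau X=L_0X+Z$, where $Z=(L-L_0)X$. The operator
$K=(L-L_0)(1-L)^{-5}$ maps $\cH$ boundedly into the functions in $\cH\cap H^4$
that are supported in a fixed ball. Hence it is compact from $\cH$ to $H^3$.
Since $Z(\tau)=Ke^{\tau L}(1-L)^5Y$, (b) gives
\begin{equation}\label{a1}
\frac1S\int_0^S\|Z\|_{H^3}\to0\qquad\text{as }S\to\infty .
\end{equation}

\emph{Step 3: global decay.} For $Y'\in\cH\cap H^3$, each component of
$e^{\tau L_0}Y'$ solves the wave equation with $c^2=p'(\overline\vr)$. Apply (c)
to its derivatives of order at most two. By the embedding
$W^{2,4}\subset W^{1,\infty}$ and H\"older's inequality in time,
\[
\int_0^\Lambda\|e^{\tau L_0}Y'\|_{W^{1,\infty}}\,\mathrm d\tau
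\le C\Lambda^{3/4}\|Y'\|_{H^3}\qquad\text{for all }\Lambda>0 .
\]
Recall that $X$ is bounded in $H^3$. On any interval $I$ of length $\Lambda$,
Duhamel's formula started at the left endpoint therefore gives
\[
\int_I\|X\|_{W^{1,\infty}}\le C\Lambda^{3/4}\Big(1+\int_I\|Z\|_{H^3}\Big),
\]
with $C$ independent of $I$ and $\Lambda$. Cover $[0,S]$ by at most
$S/\Lambda+1$ consecutive intervals of length $\Lambda$, sum, and use \eqref{a1}.
This yields
\[
\limsup_{S\to\infty}\frac1S\int_0^S\|X\|_{W^{1,\infty}}\le C\Lambda^{-1/4}.
\]
It remains to let $\Lambda\to\infty$.
\end{proof}

\subsection{Escape of the acoustic energy}

The acoustic part of the limit data is $X_0=(P''(b)\phi_0,\vg_0)\in\cH$, with
$\vg_0$ as in \eqref{helm}. Its energy is
\[
E_{\rm ac}=\tfrac12\|X_0\|_\cH^2 .
\]
At $t=0$ we have $\sqrt\vr\,(\vu^j-\vU^j)\to\sqrt b\,\vg_0$ in $L^2$, because
$\mu\to0$. By Taylor's formula, also $h\to\frac12P''(b)\phi_0^2$ in $L^1$.
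Therefore
\begin{equation}\label{E0}
\E(0)\to E_{\rm ac}.
\end{equation}

\begin{Lemma}\label{L:escape}
For every ball $B\subset\R^3$, the function
\[
r_B(t)=\max\Big\{0,\ E_{\rm ac}-\int_{\R^3\setminus B}e(t)\Big\}
\]
tends to $0$ in $L^1(0,T)$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
Fix $Y\in\cH\cap H^5$ and let $(q,\vg)(t)=e^{tL/\ep}Y$. Constants may now depend
on $Y$ and $B$. The pair $(q,\vg)$ is bounded in $L^\infty_TH^5$, satisfies
\eqref{adm} for each $\ep$, and solves
\[
\ep\p_tq+P''(b)\Div(b\vg)=0,\qquad \ep\p_t\vg+\nabla q=\mathbf 0 .
\]
By Lemma \ref{L:decay} with $S=T/\ep$,
\begin{equation}\label{e1}
\int_0^T\|(q,\vg)\|_{W^{1,\infty}}\to0 .
\end{equation}

Test the continuity equation with $q/\ep$, and \eqref{mom} for $j=0$ with $\vg$.
In view of \eqref{f1}, all terms of order $\ep^{-1}$ cancel, leaving
\begin{equation}\label{e2}
\Big[\int_\Omega\sigma q+\vr\vu\cdot\vg\Big]_0^t
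=\II\big(\vr\vu\otimes\vu+(\gamma-1)h\,\mathbb I-2\mu\sqrt\vr\,\bS^0\big):\nabla\vg .
\end{equation}
By \eqref{b1}--\eqref{b3}, the right-hand side is at most
$C\int_0^T\|\nabla\vg\|_{L^\infty}+C\sqrt\mu=o(1)$ in absolute value. At $t=0$
the bracket tends to $\langle X_0,Y\rangle_\cH$, since $b\vU_0$ is orthogonal to
$\cG$. Using \eqref{grad}, we conclude that
\begin{equation}\label{e3}
\int_{\R^3}(\sigma q+\vm\cdot\vg)(t)=\langle X_0,Y\rangle_\cH+o(1).
\end{equation}

We now bound this integral from above. By \eqref{b3}, the part over $B$ is at
most $C\|(q,\vg)(t)\|_{L^\infty}$. Outside $B$ we use Young's inequality. The
Legendre transform $\lambda\mapsto\sup_{\vr\ge0}\{\lambda(\vr-b)-P(\vr|b)\}$ is
smooth near $0$. It equals $\lambda^2/(2P''(b))+O(|\lambda|^3)$ there, uniformly
in $x$. Taking $\lambda=\ep q$, we obtain the first of the inequalities
\[
\sigma q\le h+\frac{q^2}{2P''(b)}+C\ep|q|^3,\qquad
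\vm\cdot\vg\le\sum_j\frac{\ka_j}2\vr|\vu^j-\vU^j|^2+\frac\vr2|\vg|^2 .
\]
By \eqref{b2}, $\int\vr|\vg|^2\le\int b|\vg|^2+C\ep$. Moreover
$\|(q,\vg)(t)\|_\cH=\|Y\|_\cH$. Hence \eqref{e} and \eqref{e3} give
\[
\langle X_0,Y\rangle_\cH\le\int_{\R^3\setminus B}e(t)+\tfrac12\|Y\|_\cH^2
+C\|(q,\vg)(t)\|_{L^\infty}+o(1).
\]
It follows that
$r_B(t)\le\frac12\|X_0-Y\|_\cH^2+C\|(q,\vg)(t)\|_{L^\infty}+o(1)$. By
\eqref{e1},
\[
\limsup_{\ep\to0}\int_0^Tr_B\le\frac T2\|X_0-Y\|_\cH^2 .
\]
The lemma follows because $\cH\cap H^5$ is dense in $\cH$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T2}}

We return to \eqref{REI}. As in \cite{BCD24,TWZ26}, the viscous term is handled
by Young's inequality:
$\bS^j:(\bS^j-\sqrt\vr\,\Sigma^j)\ge-\frac14\vr|\Sigma^j|^2$, so this term is at
least $-C\mu$. Since $\nu=0$,
\[
(\p_t+\vU\cdot\nabla)\vU^j=-\nabla\Pi+2j\mu\,(\vU\cdot\nabla)\nabla\log b .
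\]
By Lemma \ref{L:grad} and \eqref{b3}, the last term of \eqref{REI} is thus
$o(1)$. Together with \eqref{E0} and $\mu\to0$, this gives
\[
\E(t)\le E_{\rm ac}+C\II|\nabla\vU|\,e+o(1).
\]

Let $B$ be a ball centred at the origin, and put
\[
\E_B(t)=\int_Be(t),\qquad
\eta_B=\int_0^T\|\nabla\vU\|_{L^\infty(\R^3\setminus B)} .
\]
Subtract $\int_{\R^3\setminus B}e(t)$ from both sides of the last inequality. As
$\E$ and $\nabla\vU$ are bounded, we get
\[
\E_B(t)\le r_B(t)+C\int_0^t\E_B+C\eta_B+o(1),
\]
with $C$ independent of $B$. Gr\"onwall's lemma for $t\mapsto\int_0^t\E_B$ and
Lemma \ref{L:escape} yield
\[
\limsup_{\ep\to0}\int_0^T\E_B\le CTe^{CT}\eta_B .
\]
The left-hand side is nondecreasing in $B$. The right-hand side tends to $0$ as
$B\uparrow\R^3$, by dominated convergence, since $\nabla\vU(t)\in H^2$ vanishes
at infinity. Hence $\int_0^T\E_B\to0$ for every $B$.

Finally, by \eqref{b2},
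\[
\|\sqrt\vr\,\vu^j-\sqrt b\,\vU\|_{L^2(B)}\le C\big(\sqrt{\E_B}+\ep+\mu\big).
\]
So both $\sqrt\vr\,\vu^0$ and $\sqrt\vr\,\vu^1$ converge to $\sqrt b\,\vU$ in
$L^2_TL^2_{\rm loc}$. By \eqref{b3}, they also converge weakly-$*$ in
$L^\infty_TL^2$. Since $\vu=\vu^0$, $\vv=\ka_0\vu^0+\ka_1\vu^1$ and
$\vw=\sqrt{\ka_0\ka_1}\,(\vu^1-\vu^0)$, Theorem \ref{T2} follows.\qed

\section{Concluding remarks}\label{s:end}

For well-prepared data, \eqref{w3} also controls the velocity gradient. Combined
with \eqref{b2}, it gives $\bM_\ep\to\sqrt b\,\nabla\vU$ strongly in $L^2_TL^2$.

For ill-prepared data, the proof shows why the strong convergence can only be
local in space. By Lemma \ref{L:escape}, the relative entropy keeps the amount
$E_{\rm ac}$, which is carried off to infinity. The assumption $\mu_\ep\to0$ is
used in an essential way to discard the viscous term in \eqref{e2}. We make no
claim about ill-prepared data with fixed viscosity.

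\end{document}
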